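# Short Proofs of the Feasibility Theorems for Transform Network Coding and Precoding Based Network Alignment in Acyclic Networks with Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bavirisetti, Ganesan, Prasad and Rajan used the finite-field discrete Fourier transform (DFT) to convert an acyclic network with delay into instantaneous networks, and proved two equivalences. The first decides when a transform network code exists. The second decides when precoding based network alignment (PBNA) with block time-varying local encoding coefficients (LECs) is feasible for three unicast sessions. Its proof rests on the reduced feasibility conditions of Meng et al. We give short, self-contained proofs of both, including the reduced conditions themselves. The only graph argument needed is to choose the last vertex at which a ratio of transfer functions takes a given value. The existence theorem is obtained in a stronger form, without the condition $f(1)\ne0$ and for every admissible block length.

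## I. Introduction

Koetter and Médard [2] described linear network codes, with or without delay, by transfer matrices that are polynomial in the LECs. Das et al. [4] combined this description with the interference alignment precoders of Cadambe and Jafar [3]. They achieved rates close to one half for three unicast sessions, subject to infinitely many algebraic conditions. Meng et al. [5] reduced these to four conditions per session and showed that the conditions are necessary for arbitrary precoders. One of the four was later found to be redundant, and the others were interpreted graphically [6], [7].

Bavirisetti et al. [1] brought these ideas to networks with delay. They proved the following.

- A feasible transform network code exists if and only if some feasible network code has $f(1)\neq0$, where $f$ is the product of the determinants at the sinks [1, Theorem 3].
- PBNA using the transform approach and block time-varying LECs is feasible if and only if the four conditions per session hold [1, Theorems 7 and 8].

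We regard the second statement as the main theorem. Its difficult part is quoted in [1] from [5], and the arguments of [5]–[7] are the only proofs of that part known to us. This paper proves both statements without using any result of [1] or [5]–[7]. Table I shows what is replaced.

**Table I. The earlier proofs and the present ones**

| Step | Earlier argument | This paper |
|---|---|---|
| Existence of a transform code | Splitting field of $f$ and factorization of group orders [1] | Rescale the LECs |
| Linearization of a cross ratio | Disjoint-path criterion, a four-path subgraph and case analysis [5] | Choose a last vertex (Lemma 1) |
| Reduction to four conditions | Linearization and Square-Term Properties [5], [6] | Apply Lemma 1 twice |
| Necessity for arbitrary precoders | Classify all solutions of the alignment equation [5] | Intersect two hyperplanes |

Several ingredients are borrowed. The precoders come from [3], [4]. Lemma 1 is a variant of the Linearization Property of Meng et al., with a different proof. The degree-counting strategy, including the use of quotients of $\eta$ and $p_i$, is also theirs. Last cut edges in a topological order are used in [6]. Absorbing the delay parameter into the LECs appears in [1, Appendix K], and a related substitution in [8]. The determinant test for linear independence is standard in this subject [6], and following a subspace through its images is familiar from alignment paths [9].

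Section II fixes the model. Section III treats transform network codes, Section IV treats PBNA, and Section V concludes. The proofs are in the appendices.

*Notations:* LECs and symbols lie in the algebraic closure $\mathbb F$ of a finite field, so any finite set of them lies in a finite field. The degree $\deg_y r$ of a rational function $r\in K(y)$ is the larger of the degrees of its numerator and denominator in lowest terms. For non-constant $r$ it equals $[K(y):K(r)]$ [10, Section 13.2]. Hence, for non-constant $\varphi,r$,

$$\deg_y \varphi(r)=\deg\varphi\cdot\deg_y r. \tag{1}$$

## II. System Model

As in [1], the network is acyclic and each link has unit delay, longer links being subdivided. Form a directed graph $\Gamma$ whose vertices are the input processes, the links and the output processes. Each LEC $x_a$ gives an arc $a$, directed from the process it multiplies to the process it contributes to. The graph $\Gamma$ is acyclic, and no arc leaves an output.

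Let $m(u,w)$ be the sum, over all paths from $u$ to $w$, of the product of the $x_a$ along the path, with $m(w,w)=1$. If $u_a$ denotes the head of $a$, then

$$m(u,w)=\sum_{a\text{ leaving }u}x_a\,m(u_a,w)\qquad(u\ne w). \tag{2}$$

Write $x=(x_a)$. Each LEC acts with one unit of delay. The entries of the transfer matrix $M(x,D)$ are therefore the polynomials $m(u,w)$, for inputs $u$ and outputs $w$, evaluated at $Dx$. In particular,

$$M(x,cD)=M(cx,D)\qquad(c\in\mathbb F). \tag{3}$$

Let the lengths of the input-output paths lie between $\ell$ and $\ell+d$, so that $d$ is the $d_{max}$ of [1]. A *block length* is an integer $k>d$ not divisible by the characteristic. Fix $\alpha\in\mathbb F$ of multiplicative order $k$.

In the transform approach, each input sends the $k$ coefficients of a polynomial $X(D)$ at times $0,\dots,k-1$, preceded by a copy of the last $d$ of them. The outputs at times $\ell,\dots,\ell+k-1$ are retained as the coefficients of $Y(D)$. In vector form, $Y(D)\equiv D^{-\ell}M(x,D)X(D)\pmod{D^k-1}$, so

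$$\alpha^{q\ell}\,Y(\alpha^q)=M(x,\alpha^q)X(\alpha^q)=M(\alpha^qx,1)X(\alpha^q),\qquad 0\le q<k. \tag{4}$$

The values $X(\alpha^q)$ can be prescribed independently, by interpolation. Thus *frequency* $q$ behaves as the instantaneous network with LECs $\alpha^qx$. The LECs may be changed once a block has been received.

## III. Existence of a Network Code in the Transform Approach

Each sink demands as many inputs as it has outputs. Let $M'_j(x,D)$ be the square submatrix joining sink $j$ to the inputs it demands, and put $f(D)=\prod_j\det M'_j(x,D)$. An entry of $M(x,D)$ is an *interference entry* if it joins an input to a sink that does not demand it.

Following [1], $x$ is a *feasible network code* if all interference entries are zero polynomials in $D$ and $f\ne0$. It is a *feasible transform network code* of length $k$ if, at every $D=\alpha^q$, the interference entries vanish and $f$ does not.

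**Theorem 1.** *For every block length $k$, the following are equivalent.*

1. *A feasible network code exists.*
2. *A feasible network code with $f(1)\ne0$ exists.*
3. *A feasible transform network code of length $k$ exists.*

*Proof:* See Appendix A. ∎

The equivalence of 2) and 3) contains [1, Theorem 3].

*Remark 1:* The proof multiplies the LECs by a scalar $c\neq0$ such that the coset $c\langle\alpha\rangle$ contains no root of $f$. If $f(1)\neq0$, the LECs can be kept unchanged, as in [1]. Take $k$ to be a prime exceeding $d$, the characteristic, and the orders of the non-zero roots of $f$. Then $c=1$ works.

*Remark 2:* Suppose the code is defined over $\mathbb F_Q$, enlarged if necessary so that $Q-1>\deg f$. For $k=(Q^s-1)/(Q-1)>d$, the group $\mathbb F_{Q^s}^*$ consists of $Q-1$ cosets of $\langle\alpha\rangle$, and one of them contains no root of $f$. A field of size $(Q-1)k+1$ therefore suffices. This answers the question about smaller fields in [1, Section III-B].

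## IV. PBNA Using Transform Approach and Block Time-Varying LECs

In this section the characteristic is two, as in [1, Section V]. There are three inputs $S_i$ and three outputs $T_j$, and $T_i$ demands $S_i$. As in the theorems being reproved, all nine polynomials $m_{ij}=m(S_i,T_j)\in\mathbb F_2[x]$ are assumed to be non-zero.

The sources send $N=2n+1$ blocks of length $k$, using the LECs $x^{(l)}$ in block $l$. For a rational function $r(x)$, write

$$[r]_q=\operatorname{diag}\big(r(\alpha^qx^{(1)}),\dots,r(\alpha^qx^{(N)})\big).$$

At frequency $q$, source $S_i$ precodes a message vector $X_i$ across the blocks by a matrix $V_i$, which may depend on $q$ and on the LECs. The matrices $V_1,V_2,V_3$ have $N$ rows and $n+1,n,n$ columns respectively. By (4), $T_j$ obtains

$$Y_j=\sum_{i=1}^3[m_{ij}]_q\,V_iX_i .$$

The scheme of [1] uses the inverses of the nine matrices $[m_{ij}]_q$, and we make this requirement explicit.

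**Definition 1.** Frequency $q$ is *decodable* if all nine $[m_{ij}]_q$ are invertible and there are precoders for which $Y_i$ determines $X_i$, for $i=1,2,3$.

### A. Feasibility conditions

Define

$$\eta=\frac{m_{21}m_{32}m_{13}}{m_{31}m_{23}m_{12}},\qquad p_1=\frac{m_{21}m_{13}}{m_{11}m_{23}},\qquad p_2=\frac{m_{22}m_{13}}{m_{12}m_{23}},\qquad p_3=\frac{m_{33}m_{21}}{m_{31}m_{23}}.$$

These are non-zero elements of $\mathbb F_2(x)$, so each is either $1$ or transcendental over $\mathbb F_2$. Put

$$\mathcal S=\Big\{1,\ \eta,\ 1+\eta,\ \frac{\eta}{1+\eta}\Big\}\ \text{ if }\eta\ne1,\qquad \mathcal S=\{1\}\ \text{ if }\eta=1.$$

**Theorem 2.** *For every $n\ge2$ and every block length $k$, the following are equivalent.*

1. *$p_i\notin\mathcal S$ for $i=1,2,3$.*
2. *Over every sufficiently large $\mathbb F_{2^m}$ containing $\alpha$, some choice of LECs makes all $k$ frequencies decodable.*
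3. *Some choice of LECs makes at least one frequency decodable.*

*Proof:* See Appendix E, which uses the three lemmas below. ∎

In particular, condition 1) characterizes decodability at frequency $0$, and also at frequencies $1,\dots,k-1$. For $\eta\ne1$ this gives [1, Theorems 7 and 8]. For $\eta=1$ it gives the criterion of [1, Lemma 6 and Proposition 1]. When 2) holds, the throughputs are $\frac{n+1}{2n+1},\frac n{2n+1},\frac n{2n+1}$, up to an overhead that vanishes as $k$ grows.

*Remark 3:* The functions $b_1,b_2$ of [1] are $p_1,p_2$, but its $b_3$ is $p_3/\eta$. The criterion must be stated for $p_3$, as it is in [5]. To see this, route $S_2,S_3$ to $T_1,T_3$ through one common link, and give each of the other five pairs a private path. Then $p_3=1$, so no frequency is decodable. Yet $\eta$ is non-constant and $b_3=1/\eta\notin\mathcal S$. Also $b_1,b_2\notin\mathcal S$, since they involve LECs absent from $\eta$.

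### B. Cross ratios

A *cross ratio* is a function $m_{ij}m_{i'j'}/(m_{ij'}m_{i'j})$ with $i\ne i'$ and $j\ne j'$. The $p_i$ are cross ratios, and so are

$$\frac{p_1}{\eta}=\frac{m_{31}m_{12}}{m_{11}m_{32}},\qquad \frac{p_2}{\eta}=\frac{m_{22}m_{31}}{m_{21}m_{32}},\qquad \frac{p_3}{\eta}=\frac{m_{33}m_{12}}{m_{32}m_{13}}. \tag{5}$$

**Lemma 1.** *A cross ratio other than $1$ has degree exactly one in some LEC.*

*Proof:* See Appendix B. ∎

**Lemma 2.** *If $p_i\in\mathbb F_2(\eta)$, then $p_i\in\mathcal S$.*

*Proof:* See Appendix C. ∎

### C. Alignment in terms of two subspaces

**Lemma 3.** *Suppose all nine $[m_{ij}]_q$ are invertible, and put $U=[\eta]_q$ and $P_i=[p_i]_q$. Frequency $q$ is decodable if and only if there are subspaces $E$ and $G$, of dimensions $n+1$ and $n$, such that*

$$G+UG\subseteq E,\qquad E\cap P_iG=0\quad(i=1,2,3). \tag{6}$$

*Proof:* See Appendix D. ∎

## V. Conclusion

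Both equivalences of [1] were derived from elementary facts. The scaling identity (3) removes the delays, Lemma 1 supplies the graph theory, and a dimension count handles arbitrary precoders.

We have not treated the other two PBNA schemes of [1], or networks in which some $m_{ij}$ is zero. Nor have we reproved the later refinement [6], [7] that one element of $\mathcal S$ never occurs for each $i$, which the criterion of [1] does not need. It would be interesting to find an analogue of Lemma 1 for sessions with min-cut greater than one.

## Appendix A: Proof of Theorem 1

*1) ⇒ 3):* Let $x$ be feasible. The subgroup $\langle\alpha\rangle$ has infinitely many cosets in $\mathbb F^*$, so some coset $c\langle\alpha\rangle$ contains no root of $f$. By (3), the code $cx$ has transfer matrix $M(x,cD)$. Its interference entries are zero, and its product of determinants $f(cD)$ is non-zero at every $\alpha^q$.

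*3) ⇒ 2):* An interference entry is $D^\ell$ times a polynomial of degree at most $d$. It vanishes at $k>d$ non-zero points, so it is zero. Moreover, $f(1)=f(\alpha^0)\ne0$.

*2) ⇒ 1):* This is immediate. ∎

## Appendix B: Proof of Lemma 1

For each vertex $v$ of $\Gamma$ with $m(v,T_j)$ and $m(v,T_{j'})$ both non-zero, put

$$\rho(v)=\frac{m(v,T_j)}{m(v,T_{j'})}.$$

Such a vertex is not an output. The cross ratio is $h=\rho(S_i)/\rho(S_{i'})$.

Fix a topological order of $\Gamma$. Let $v$ be the last vertex with $\rho(v)=\rho(S_i)$, and let $v'$ be the last vertex with $\rho(v')=\rho(S_{i'})$. Since $h\ne1$, we have $v\ne v'$. Inverting $h$ does not change its degrees, so assume that $v$ precedes $v'$.

Let $K$ be the field generated over $\mathbb F_2$ by the LECs on arcs not leaving $v$. A path starting after $v$ uses no arc leaving $v$. Hence $\rho(v')\in K$, and (2) gives

$$\rho(v)=\frac{\sum_a x_a\,m(v_a,T_j)}{\sum_a x_a\,m(v_a,T_{j'})}. \tag{7}$$

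Here $a$ runs over the arcs leaving $v$, the head of $a$ is $v_a$, and all the coefficients $m(v_a,\cdot)$ lie in $K$.

Suppose $\rho(v)\in K$. Clearing the denominator in (7) and comparing coefficients gives $m(v_a,T_j)=\rho(v)\,m(v_a,T_{j'})$ for every $a$. For some $a$ the right side is non-zero. Then $\rho(v_a)=\rho(v)$, contradicting the choice of $v$.

So $\rho(v)$ involves some $x_a$ with $a$ leaving $v$, and by (7) its degree in $x_a$ is one. Since $\rho(v')\in K$, the same is true of $h=\rho(v)/\rho(v')$. ∎

## Appendix C: Proof of Lemma 2

If $\eta=1$, then $\mathbb F_2(\eta)=\mathbb F_2$ and $p_i=1$. Assume $\eta\ne1$.

If $\psi\in\mathbb F_2(t)$ and $\psi(\eta)$ is a cross ratio, then $\deg\psi\le1$. Indeed, for non-constant $\psi$ we have $\psi(\eta)\ne1$, so Lemma 1 gives an LEC $x_a$ in which $\psi(\eta)$ has degree one. Then $\eta$ involves $x_a$, and (1) gives $1=\deg\psi\cdot\deg_{x_a}\eta$.

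Now write $p_i=\varphi(\eta)$. By (5), both $\varphi(t)$ and $\varphi(t)/t$ have degree at most one. The non-zero functions of degree at most one over $\mathbb F_2$ are

$$1,\quad t,\quad 1+t,\quad \frac t{1+t},\quad \frac1t,\quad \frac1{1+t},\quad \frac{1+t}t .$$

Dividing any of the last three by $t$ gives degree two. Thus $\varphi$ is one of the first four. ∎

## Appendix D: Proof of Lemma 3

Write $H_{ij}=[m_{ij}]_q$, and let $W_i$ be the column space of $V_i$. Decoding is possible exactly when $W_1,W_2,W_3$ have dimensions $n+1,n,n$ and, for each $j$, the space $H_{jj}W_j$ meets the interference space $\sum_{i\ne j}H_{ij}W_i$ only in $0$.

*Only if part:* The ambient dimension is $2n+1$. The interference spaces at $T_1,T_2,T_3$ therefore have dimensions at most $n,n+1,n+1$. This forces

$$H_{21}W_2=H_{31}W_3,\qquad H_{32}W_3\subseteq H_{12}W_1,\qquad H_{23}W_2\subseteq H_{13}W_1. \tag{8}$$

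By the first relation, there are $E,G$ of dimensions $n+1,n$ with

$$W_1=E,\qquad W_2=H_{23}^{-1}H_{13}G,\qquad W_3=H_{31}^{-1}H_{21}W_2. \tag{9}$$

Diagonal matrices commute, so the other two relations in (8) become $UG\subseteq E$ and $G\subseteq E$. The interference spaces are then $H_{21}W_2$, $H_{12}E$ and $H_{13}E$. Multiplying the three intersection conditions by $H_{11}^{-1}$, $H_{12}^{-1}$ and $H_{13}^{-1}$ respectively turns them into $E\cap P_iG=0$.

*If part:* Given (6), define the $W_i$ by (9). The same identities give (8) and the three intersection conditions. ∎

## Appendix E: Proof of Theorem 2

*3) ⇒ 1):* Take $E,G$ as in Lemma 3 at a decodable frequency, and suppose $p_i\in\mathcal S$.

If $p_i\in\{1,\eta,1+\eta\}$, then $P_iG\subseteq G+UG\subseteq E$. Since $P_i$ is invertible, this contradicts (6).

Otherwise $P_i(I+U)=U$. The spaces $G$ and $UG$ are hyperplanes of $E$, so their intersection has dimension at least $n-1\ge1$. Choose a non-zero $w\in G$ with $Uw\in G$. Then

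$$Uw=P_i(w+Uw)$$

is a non-zero vector of $E\cap P_iG$, again contradicting (6).

*1) ⇒ 2):* If $\eta\ne1$, put $\theta=\eta$. If $\eta=1$, let $\theta$ be a new indeterminate, appended to $x$ and used only in the precoders. In both cases $\theta$ is transcendental over $\mathbb F_2$ and $p_i\notin\mathbb F_2(\theta)$. The latter follows from Lemma 2 in the first case. In the second, $p_i$ is non-constant and does not involve $\theta$. Hence, for each $i$, the $N$ functions

$$(h_1,\dots,h_N)=(1,\theta,\dots,\theta^n,\ p_i,p_i\theta,\dots,p_i\theta^{n-1}) \tag{10}$$

are linearly independent over $\mathbb F_2$.

It follows that $\Delta_i=\det\big(h_s(x^{(l)})\big)_{l,s}$ is a non-zero rational function of $x^{(1)},\dots,x^{(N)}$. To see this, multiply the $h_s$ by a common denominator. The coefficient matrix of the resulting polynomials has a non-zero $N\times N$ minor, indexed by monomials $\mu_1,\dots,\mu_N$, say. That minor is the coefficient of $\mu_1(x^{(1)})\cdots\mu_N(x^{(N)})$ in the determinant.

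For a large integer $e$, the product

$$\Psi=\Delta_1\Delta_2\Delta_3\prod_{i,j,l}m_{ij}(x^{(l)})^e$$

is a non-zero polynomial divisible by every $m_{ij}(x^{(l)})$. Then $\prod_{q=0}^{k-1}\Psi(\alpha^qx^{(1)},\dots,\alpha^qx^{(N)})$ is also a non-zero polynomial. It takes a non-zero value over every field that contains $\alpha$ and has more than $k\deg\Psi$ elements. Choose the $x^{(l)}$ accordingly. At every frequency, all $[m_{ij}]_q$ are now invertible and all $\Delta_i$ are non-zero.

Fix $q$, and let $\mathbf 1$ be the all-ones vector. Put

$$E=\operatorname{Span}\{[\theta^s]_q\mathbf 1:0\le s\le n\},\qquad G=\operatorname{Span}\{[\theta^s]_q\mathbf 1:0\le s<n\}.$$

Since $U$ is either $[\theta]_q$ or $I$, we have $G+UG\subseteq E$. The columns of the matrix defining $\Delta_i$ are the spanning vectors of $E$ and of $P_iG$. Therefore $E,G$ have dimensions $n+1,n$, and $E\cap P_iG=0$. By Lemma 3, frequency $q$ is decodable.

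*2) ⇒ 3):* This is immediate. ∎

*Remark 4:* For $n=1$, the same proof gives Theorem 2 with $\eta/(1+\eta)$ deleted from $\mathcal S$. In that case, for $\eta\neq1$, the list (10) is $1,\eta,p_i$, which is independent exactly when $p_i\notin\{1,\eta,1+\eta\}$.

## References

[1] T. D. Bavirisetti, A. Ganesan, K. Prasad and B. S. Rajan, "Precoding based network alignment using transform approach for acyclic networks with delay," arXiv:1310.2809, 2013.

[2] R. Koetter and M. Médard, "An algebraic approach to network coding," *IEEE/ACM Trans. Netw.*, vol. 11, no. 5, 2003.

[3] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, 2008.

[4] A. Das, S. Vishwanath, S. Jafar and A. Markopoulou, "Network coding for multiple unicasts: An interference alignment approach," *Proc. IEEE ISIT*, 2010; arXiv:1008.0235.

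[5] C. Meng, A. Ramakrishnan, A. Markopoulou and S. A. Jafar, "On the feasibility of precoding-based network alignment for three unicast sessions," *Proc. IEEE ISIT*, 2012; revised version, arXiv:1202.3405.

[6] C. Meng, A. K. Das, A. Ramakrishnan, S. A. Jafar, A. Markopoulou and S. Vishwanath, "Precoding-based network alignment for three unicast sessions," arXiv:1305.0868.

[7] J. Han, C.-C. Wang and N. B. Shroff, "Graph-theoretic characterization of the feasibility of the precoding-based 3-unicast interference alignment scheme," arXiv:1305.0503.

[8] K. Prasad and B. S. Rajan, "On network coding for acyclic networks with delays," arXiv:1102.1782.

[9] G. Bresler, D. Cartwright and D. Tse, "Geometry of the 3-user MIMO interference channel," arXiv:1110.5092.

[10] D. S. Dummit and R. M. Foote, *Abstract Algebra*, 3rd ed., Wiley, 2004.
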